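\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hf}{\operatorname{Hf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hdet}{{\det}^{[m]}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}

\title{Minor summation formulas for hyperpfaffians\\ by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the hyperpfaffian--hyperdeterminant minor summation
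formula of Ishikawa and Zeng. The slices of an even-dimensional hypermatrix
anticommute, so they can be substituted for the generators of an exterior
algebra. The formula says that this substitution commutes with taking an
$n$th power. In odd dimension the slices commute. We show that the formula is
then either trivial or false, according to the definition of the
hyperdeterminant, and that the same proof gives a correct version with
hyperhafnians. We end with a direct derivation of the de Bruijn formula that
links Hankel hyperpfaffians to Selberg-type integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

Minor summation formulas turn a weighted sum of maximal minors into a single
Pfaffian. The basic one, due to Ishikawa and Wakayama \cite{IW}, is
\begin{equation}\label{eq:IW}
 \sum_{|S|=2n}\Pf(B_S)\det H_{[2n],S}=\Pf(HBH^{t}),
\end{equation}
where $B$ is a skew-symmetric $N\times N$ matrix and $H$ is a $2n\times N$
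matrix. Luque and Thibon \cite[Eq.~(87)]{LT} extended it to the hyperpfaffians
of Barvinok \cite{Bar}. Ishikawa and Zeng \cite[Theorem~2.7]{IZ} went further:
they replaced $B$ by an array indexed by $r$ blocks of size $l$, and $H$ by $r$
hypermatrices of dimension $m$. Their theorem is the algebraic basis of their
work on Hankel hyperpfaffians and Selberg integrals. Our purpose is to prove it
with almost no computation.

The proof in \cite{IZ} expands the hyperpfaffian on the right-hand side and
interchanges sums over $(m-1)r$ ordered set partitions with sums over $nr$ index
sets. It collapses the inner sums by a block Laplace expansion of
hyperdeterminants, which is proved separately \cite[Lemma~2.4]{IZ}, and then
sorts the index sets to recognize the subhyperpfaffians. We need none of these
steps. An array $B$ is encoded by an element $\zeta_B$ of a tensor power of an
exterior algebra, the hypermatrices define an algebra homomorphism $\varphi$,
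and the two sides of the formula are the two sides of
\begin{equation}\label{eq:idea}
 \varphi(\zeta_B^{\,n})=\varphi(\zeta_B)^n .
\end{equation}
The existence of $\varphi$ rests on a single sign, $(-1)^{m-1}=-1$.

This sign also determines the range of the theorem. In \cite{IZ} the
hyperdeterminant is defined for even $m$, and we prove the theorem for every
even $m$, without their assumption that $l$ is even. Their statement, however,
reads $m\ge2$, and \cite[Remark~2.1]{IZ} discusses two ways of admitting odd $m$.
With the first, the formula reduces to $0=0$. With the second, it is false for
every $n\ge2$, and we prove a corrected formula.

The tools are well known. Substitution in an exterior algebra is the classical
explanation of the Cauchy--Binet formula, and its use for \eqref{eq:IW} is
folklore. The closest precedent is the Grassmann calculus of Luque and Thibon
\cite[Section~5]{LT}, who treat the case $m=2$, $r=1$; we claim nothing new in
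that case. The expansions in Lemma~\ref{lem:expand} appear in
\cite[Propositions~2.2 and~2.5]{IZ} and in the work of Aboud and Luque
\cite[Proposition~2.1]{AL}; see also Matsumoto \cite[Section~2]{Ma}. We prove
them from the definitions. Our contribution is to join them by the homomorphism
$\varphi$, for arbitrary $m$ and $r$. A different recent approach, by
multilinearity and for ordinary Pfaffians, is given by Chern et al.\
\cite[Sections~3 and~5.2]{Ch}.

Section~\ref{sec:msf} contains the definitions and the whole proof.
Section~\ref{sec:odd} settles the case of odd $m$, and
Section~\ref{sec:Bruijn} treats de Bruijn's formula.

\section{Minor summation for hyperpfaffians}\label{sec:msf}

In this section we recall the two definitions, read them in an exterior algebra,
and prove the minor summation formula.

We work over a field $F$ of characteristic $0$. We write $[N]=\{1,\dots,N\}$,
and $\binom{[N]}{d}$ for the family of its $d$-element subsets. Sets are always
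listed in increasing order. If $I_1,\dots,I_n$ are disjoint, then
$\sgn(I_1,\dots,I_n)$ is the sign of the permutation that sorts the
concatenation of their lists. A bold letter denotes a tuple of sets,
$\bI=(I^{(1)},\dots,I^{(p)})$. Disjoint unions of tuples are taken componentwise,
and $\sgn(\bI_1,\dots,\bI_n)$ is the product of the signs in the $p$ components.
The letter $\bT$ stands for $([ln],\dots,[ln])$, with as many components as the
context requires.

\subsection{Hyperdeterminant and hyperpfaffian}

An \emph{$m$-dimensional hypermatrix} of size $(M,\dots,M,N)$ is a map
$H:[M]^{m-1}\times[N]\to F$. Let $\bI\in\binom{[M]}{d}^{m-1}$ have components
$I^{(a)}=\{i^{(a)}_1<\dots<i^{(a)}_d\}$, and let $K=(k_1,\dots,k_d)$ be a list of
elements of $[N]$. The corresponding \emph{minor} of $H$ is the hyperdeterminant
\begin{equation}\label{eq:det}
 \hdet H_{\bI,K}
 =\sum_{\sigma_1,\dots,\sigma_{m-1}\in\Sym_d}\sgn(\sigma_1\cdots\sigma_{m-1})
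 \prod_{j=1}^{d}
 H\bigl(i^{(1)}_{\sigma_1(j)},\dots,i^{(m-1)}_{\sigma_{m-1}(j)},k_j\bigr).
\end{equation}

A \emph{$p$-dimensional $l$-block array} of size $N$ is a map
$B:\binom{[N]}{l}^{p}\to F$. Its \emph{subhyperpfaffian} at
$\bS\in\binom{[N]}{ln}^{p}$ is
\begin{equation}\label{eq:pf}
 \Pf^{[l,p]}(B_{\bS})
 =\frac1{n!}\sum_{\bK_1\uplus\dots\uplus\bK_n=\bS}
 \sgn(\bK_1,\dots,\bK_n)\,B(\bK_1)\cdots B(\bK_n),
\end{equation}
where each $\bK_j$ runs over $\binom{[N]}{l}^{p}$. When $N=ln$, the only choice is
$\bS=\bT$, and we write $\Pf^{[l,p]}(B)$. These definitions are those of
\cite[Section~2]{IZ}.

\subsection{Exterior algebra}

Let $\Lambda_N$ be the $F$-algebra with generators $\xi_1,\dots,\xi_N$ and
relations $\xi_j\xi_k=-\xi_k\xi_j$ for all $j,k$. Tensor products of algebras are
multiplied factor by factor, with no additional signs. Put
$\xi_I=\xi_{i_1}\cdots\xi_{i_d}$ for $I=\{i_1<\dots<i_d\}$. The elements
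$\xi_{\bI}=\xi_{I^{(1)}}\otimes\dots\otimes\xi_{I^{(p)}}$ form a basis of
$\Lambda_N^{\otimes p}$, and
\begin{equation}\label{eq:rule}
 \xi_{\bI_1}\cdots\xi_{\bI_n}=
 \begin{cases}
 \sgn(\bI_1,\dots,\bI_n)\,\xi_{\bS}&\text{if }\bI_1\uplus\dots\uplus\bI_n=\bS,\\
 0&\text{if two of the tuples meet in some component.}
 \end{cases}
\end{equation}
We encode a block array $B$, and the \emph{slices} of a hypermatrix $H$, by
\[
 \zeta_B=\sum_{\bK}B(\bK)\,\xi_{\bK},\qquad
 \eta_k=\sum_{i_1,\dots,i_{m-1}\in[M]}H(i_1,\dots,i_{m-1},k)\,
 \xi_{i_1}\otimes\dots\otimes\xi_{i_{m-1}}\quad(k\in[N]).
\]

\begin{lemma}\label{lem:expand}
For every $n\ge1$ and every list $K=(k_1,\dots,k_d)$ of elements of $[N]$,
\begin{align}
 \zeta_B^{\,n}&=n!\sum_{\bS}\Pf^{[l,p]}(B_{\bS})\,\xi_{\bS},\label{eq:zeta}\\
 \eta_{k_1}\cdots\eta_{k_d}&=\sum_{\bI}\hdet H_{\bI,K}\;\xi_{\bI}.\label{eq:eta}
\end{align}
\end{lemma}

\begin{proof}
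Multiply out and use \eqref{eq:rule}. In $\zeta_B^{\,n}$, the terms that
contribute to $\xi_{\bS}$ are those of the sum in \eqref{eq:pf}. In
$\eta_{k_1}\cdots\eta_{k_d}$, a term contributes to $\xi_{\bI}$ when, for each $a$,
the indices chosen in the $a$th tensor factor are a rearrangement $\sigma_a$ of
$I^{(a)}$. Its sign is $\sgn(\sigma_1\cdots\sigma_{m-1})$, which gives
\eqref{eq:det}.
\end{proof}

\subsection{The minor summation formula}

We write an element of $\binom{[ln]}{d}^{(m-1)r}$ as $\bI=(\bI^1,\dots,\bI^r)$,
where each $\bI^\nu$ consists of $m-1$ sets.

\begin{theorem}[Ishikawa--Zeng]\label{th:msf}
Let $l,m,n,N,r$ be positive integers with $m$ even and $ln\le N$. Let
$H(1),\dots,H(r)$ be $m$-dimensional hypermatrices of size $(ln,\dots,ln,N)$,
and let $B$ be an $r$-dimensional $l$-block array of size $N$. Then
\begin{equation}\label{eq:msf}
 \sum_{\bS\in\binom{[N]}{ln}^{r}}\Pf^{[l,r]}(B_{\bS})
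 \prod_{\nu=1}^{r}\hdet H(\nu)_{\bT,S^{(\nu)}}
 =\Pf^{[l,(m-1)r]}(Q),
\end{equation}
where $Q$ is the $(m-1)r$-dimensional $l$-block array of size $ln$ with entries
\begin{equation}\label{eq:Q}
 Q(\bI)=\sum_{\bK\in\binom{[N]}{l}^{r}}B(\bK)
 \prod_{\nu=1}^{r}\hdet H(\nu)_{\bI^\nu,K^{(\nu)}}.
\end{equation}
\end{theorem}

\begin{proof}
Interchanging two monomials of the form
$\xi_{i_1}\otimes\dots\otimes\xi_{i_{m-1}}$ costs one sign in each tensor factor.
So the slices of $H(\nu)$ satisfy
\begin{equation}\label{eq:comm}
 \eta_j\eta_k=(-1)^{m-1}\eta_k\eta_j\qquad(j,k\in[N]).
\end{equation}
As $m$ is even, these are the defining relations of $\Lambda_N$. Hence
$\xi_k\mapsto\eta_k$ extends to an algebra homomorphism
$\varphi_\nu:\Lambda_N\to\Lambda_{ln}^{\otimes(m-1)}$. By \eqref{eq:eta}, the
homomorphism $\varphi=\varphi_1\otimes\dots\otimes\varphi_r$ is given on
$\bK\in\binom{[N]}{d}^{r}$ by
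\begin{equation}\label{eq:phi}
 \varphi(\xi_{\bK})=\sum_{\bI\in\binom{[ln]}{d}^{(m-1)r}}
 \Bigl(\prod_{\nu=1}^{r}\hdet H(\nu)_{\bI^\nu,K^{(\nu)}}\Bigr)\xi_{\bI}.
\end{equation}
The case $d=l$ shows that $\varphi(\zeta_B)=\zeta_Q$. Applying \eqref{eq:zeta} to
$Q$ and to $B$, we get
\begin{equation}\label{eq:chain}
 \Pf^{[l,(m-1)r]}(Q)\,\xi_{\bT}
 =\frac{\zeta_Q^{\,n}}{n!}
 =\varphi\Bigl(\frac{\zeta_B^{\,n}}{n!}\Bigr)
 =\sum_{\bS}\Pf^{[l,r]}(B_{\bS})\,\varphi(\xi_{\bS}).
\end{equation}
For $d=ln$ the sum in \eqref{eq:phi} has the single term $\bI=\bT$, so
\eqref{eq:chain} is \eqref{eq:msf} multiplied by $\xi_{\bT}$.
\end{proof}

\begin{remark}
The parity of $l$ was not used. For $l=1$ and even $r$, the hyperpfaffians in
\eqref{eq:msf} are hyperdeterminants, and we obtain a Cauchy--Binet formula. The
proof is also unchanged if each $H(\nu)$ has its own even dimension.
\end{remark}

\section{Hypermatrices of odd dimension}\label{sec:odd}

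This section completes the discussion of \cite[Theorem~2.7]{IZ} by treating odd
$m\ge3$. As in that theorem, we take $l$ even.

For even $m$, the minor \eqref{eq:det} is also the signed average over all $m$
indices:
\begin{equation}\label{eq:average}
 \frac1{d!}\sum_{\sigma_1,\dots,\sigma_m\in\Sym_d}\sgn(\sigma_1\cdots\sigma_m)
 \prod_{j=1}^{d}H\bigl(i^{(1)}_{\sigma_1(j)},\dots,
 i^{(m-1)}_{\sigma_{m-1}(j)},k_{\sigma_m(j)}\bigr).
\end{equation}
For odd $m$ the two expressions differ. Composing every $\sigma_a$ on the right
with one fixed transposition shows that \eqref{eq:average} vanishes for $d\ge2$.
If minors are defined by \eqref{eq:average}, then \eqref{eq:msf} therefore holds,
both sides being zero.

From now on we use \eqref{eq:det}, which is the convention chosen for odd $m$ in
\cite[Remark~2.1]{IZ}. The minors are then symmetric in the last index (see also
\cite[Section~3.1]{AY}), whereas the proof in \cite{IZ} uses that they are
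alternating in it. To state the correct formula, let $\bS$ be an $r$-tuple of
$ln$-element \emph{multisets} on $[N]$, each listed in weakly increasing order.
Define the \emph{subhyperhafnian}
\[
 \Hf^{[l,r]}(B_{\bS})=\frac1{n!}\sum_{\bK_1+\dots+\bK_n=\bS}
 B(\bK_1)\cdots B(\bK_n),
\]
where $\bK_j\in\binom{[N]}{l}^{r}$ and $+$ adds multiplicities in each component.

\begin{theorem}\label{th:odd}
Let $m\ge3$ be odd, and let $H(\nu)$, $B$ and $Q$ be otherwise as in
Theorem~\ref{th:msf}. Then
\[
 \sum_{\bS}\Hf^{[l,r]}(B_{\bS})\prod_{\nu=1}^{r}\hdet H(\nu)_{\bT,S^{(\nu)}}
 =\Pf^{[l,(m-1)r]}(Q),
\]
the sum being over all $r$-tuples of $ln$-element multisets on $[N]$.
\end{theorem}

\begin{proof}
By \eqref{eq:comm} the slices of $H(\nu)$ commute, so $x_k\mapsto\eta_k$ defines
a homomorphism $\varphi_\nu$ on the polynomial ring $F[x_1,\dots,x_N]$. Let
$\varphi=\varphi_1\otimes\dots\otimes\varphi_r$, and let $x_{\bS}$ be the tensor
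product of the monomials with index multisets $S^{(1)},\dots,S^{(r)}$. Since
\eqref{eq:eta} allows repeated indices, the right-hand side of \eqref{eq:phi}
equals $\varphi(x_{\bK})$ for every tuple $\bK$ of $d$-element multisets. The
element $z=\sum_{\bK}B(\bK)\,x_{\bK}$ thus satisfies $\varphi(z)=\zeta_Q$, and
multiplying out gives $z^n=n!\sum_{\bS}\Hf^{[l,r]}(B_{\bS})\,x_{\bS}$. Now compare
the coefficients of $\xi_{\bT}$ in $\varphi(z^n)=\zeta_Q^{\,n}$.
\end{proof}

For $n=1$, formula \eqref{eq:msf} is just \eqref{eq:Q}. In every other case it
can fail.

\begin{prop}\label{prop:false}
Let $m\ge3$ be odd, $l$ even, $n\ge2$, $r\ge1$ and $N\ge ln$. There are $H(\nu)$
and $B$ for which the left-hand side of \eqref{eq:msf} is $-1$ and the right-hand
side is $1$.
\end{prop}

\begin{proof}
Let $H(\nu)(i_1,\dots,i_m)$ be $1$ if $i_1=\dots=i_m$ and $0$ otherwise. For a
multiset $S$, the minor $\hdet H(\nu)_{\bT,S}$ is $1$ if $S=[ln]$ and $0$
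otherwise. The left-hand side of \eqref{eq:msf} is therefore
$\Pf^{[l,r]}(B_{\bT})$, while the right-hand side is $\Hf^{[l,r]}(B_{\bT})$ by
Theorem~\ref{th:odd}.

Cut each component of $\bT$ into $n$ consecutive blocks of length $l$, and
exchange $l$ and $l+1$ in the first component. This gives
$\bK_1\uplus\dots\uplus\bK_n=\bT$ with sign $-1$. Let $B$ be $1$ on these $n$
tuples and $0$ elsewhere. The nonzero terms of \eqref{eq:pf} come from the $n!$
orderings of the $\bK_j$, and all have sign $-1$ because $l$ is even. Hence
$\Pf^{[l,r]}(B_{\bT})=-1$ and $\Hf^{[l,r]}(B_{\bT})=1$.
\end{proof}

The smallest example has $m=3$, $l=n=2$, $r=1$, $N=4$, and
$B(\{1,3\})=B(\{2,4\})=1$.

\section{De Bruijn's formula and Hankel hyperpfaffians}\label{sec:Bruijn}

In \cite{IZ}, a hyperpfaffian analogue of de Bruijn's second formula \cite{Bru}
is deduced from the minor summation formula by a limit of finite sums. We note
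that it also follows at once from Lemma~\ref{lem:expand}. The case $m=l=2$ is in
\cite[Section~2]{Ma}; for $m=2$, $r=1$, see \cite[Eq.~(96)]{LT} and \cite{Sin}.

\begin{theorem}\label{th:Bruijn}
Let $l,m,n,r$ be positive integers with $m\ge2$, and let $\mu$ be a finite signed
measure, or a $\sigma$-finite positive measure, on a space $X$. For $x\in X$ and
$\nu\in[r]$, let $H(\nu;x)$ be a complex $m$-dimensional hypermatrix of size
$(ln,\dots,ln,l)$. Suppose that the integrals
\[
 Q(\bI)=\int_X\prod_{\nu=1}^{r}\hdet H(\nu;x)_{\bI^\nu,[l]}\,d\mu(x)
\]
converge absolutely. Then
\begin{equation}\label{eq:Bruijn}
 \Pf^{[l,(m-1)r]}(Q)=\frac1{n!}\int_{X^n}\prod_{\nu=1}^{r}
 \hdet\bigl(H(\nu;x_1)\,\big|\cdots\big|\,H(\nu;x_n)\bigr)\,
 d\mu(x_1)\cdots d\mu(x_n),
\end{equation}
where the bars denote concatenation along the last index.
\end{theorem}

\begin{proof}
Multiply the $l$ slices of $H(\nu;x)$ in order, and let $\theta(x)$ be the tensor
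product of the results for $\nu=1,\dots,r$. By \eqref{eq:eta}, we have
$\int_X\theta\,d\mu=\zeta_Q$, and $\theta(x_1)\cdots\theta(x_n)$ is $\xi_{\bT}$
times the integrand in \eqref{eq:Bruijn}. Raise the first identity to the $n$th
power, using Fubini's theorem on the left and \eqref{eq:zeta} on the right.
\end{proof}

\begin{remark}
In the setting of \cite[Theorem~3.2]{IZ}, $\mu$ is a product measure on
$[0,\alpha]^r$ and $H(\nu;x)$ depends only on the $\nu$th coordinate. For even
$l$ and $m$, relation \eqref{eq:comm} shows that each hyperdeterminant in
\eqref{eq:Bruijn} is symmetric in its $n$ points and vanishes when two coincide.
The right-hand side is then $(n!)^{r-1}$ times the integral over $r$ ordered
simplices. This factor should be inserted in that theorem. It equals $1$ in the
applications made there, which have $r=1$.
\end{remark}

Finally, take $m=2$, $r=1$, $l$ even and $H(x)(i,k)=\binom{i-1}{k-1}x^{i-k}$. With
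$c_l=\prod_{j=0}^{l-1}j!$ and $I=\{i_1<\dots<i_l\}$, the ordinary and confluent
Vandermonde determinants give
\begin{align*}
 \det H(x)_{I,[l]}&=c_l^{-1}\prod_{p<q}(i_q-i_p)\;
 x^{i_1+\dots+i_l-l-\binom l2},\\
 \det\bigl(H(x_1)\,\big|\cdots\big|\,H(x_n)\bigr)&=\prod_{i<j}(x_j-x_i)^{l^2}.
\end{align*}
Let $\psi$ be a finite signed measure on $[0,R]$ with moments $\mu_k$, and let $t$
be an integer with $t+\binom l2\ge0$. For $d\mu=x^{t+\binom l2}d\psi$, formula
\eqref{eq:Bruijn} becomes
\[
 \Pf^{[l,1]}\Bigl(\prod_{p<q}(i_q-i_p)\,\mu_{i_1+\dots+i_l-l+t}\Bigr)
 =\frac{c_l^{\,n}}{n!}\int_{[0,R]^n}\prod_{i<j}(x_j-x_i)^{l^2}
 \prod_{j=1}^{n}x_j^{t+\binom l2}\,d\psi(x_j).
\]
This is the identity \cite[Corollary~3.5]{IZ}, obtained there from the same two
determinants, which reduces Hankel hyperpfaffians to Selberg-type integrals.

\end{document}
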